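\documentclass[reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\head}[1]{\bigskip\noindent{\bf #1}}
\newcommand{\pf}{\medskip\noindent{\bf Proof.} }
\newcommand{\sect}[1]{\vspace{0.9cm}\noindent{\large\bf #1}\par\medskip}

\begin{document}

\centerline{\huge\bf On multiple translative tiling in space}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1cm}\noindent{\large\bf Abstract.} We show that in every dimension $d\ge3$ a convex polytope can tile by translations with a multiplicity which is arbitrarily many times smaller than that of any of its lattice tilings. In the plane, the two least multiplicities always agree.

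\sect{1. Introduction}

Let $K$ be a convex body in $\E^d$, let $X$ be a discrete multiset, and let $k$ be a positive integer. If almost every point lies in exactly $k$ of the translates $K+x$, $x\in X$, then $K+X$ is a \emph{$k$-fold translative tiling} and $K$ is a \emph{$k$-fold translative tile}. When $X$ is a lattice we speak of a \emph{$k$-fold lattice tiling} and a \emph{$k$-fold lattice tile}. Write $\tau(K)$ for the least multiplicity of a translative tiling by $K$ and $\tau^*(K)$ for the least multiplicity of a lattice tiling, with the value $\infty$ if there is no such tiling. Then $\tau(K)\le\tau^*(K)$.

\smallskip The classical theorem of the subject, due to Venkov \cite{Ve} and McMullen \cite{Mc}, says that $\tau(K)=1$ implies $\tau^*(K)=1$ in every dimension.

\smallskip Higher multiplicities entered with the work of Furtw\"angler \cite{Fu}, Haj\'os \cite{Ha} and Robinson \cite{Ro} on cubes. Multiple lattice tiles were characterized in the plane by Bolle \cite{Bo} in 1994, and in all dimensions by Lev and Liu \cite{LL}. The structure of general multiple tilings was studied by Kolountzakis \cite{Ko} in the plane, and by Gravin, Kolountzakis, Robins and Shiryaev \cite{GKRS} in $\E^3$.

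\smallskip There are two ways to ask for a multiple version of the Venkov--McMullen theorem. The first, proposed in \cite{GRS} and \cite{GKRS}, allows the multiplicity to change: does $\tau(K)<\infty$ imply $\tau^*(K)<\infty$? In 2018, Yang \cite{Ya} and Liu \cite{Li} independently proved this in the plane. Liu also proved it for all three-dimensional polytopes other than the two-flat zonotopes.

\smallskip The second keeps the multiplicity: is $\tau(K)=\tau^*(K)$? The classifications of tiles of small multiplicity support this. Equality holds whenever $\tau(K)\le5$, in the plane by Yang and Zong \cite{YZ1,YZ2}, and in $\E^3$ by Han, Sriamorn, Yang and Zong \cite{H1,H2,H3}. Yang \cite{Ya} drew attention to the lack of a general relation between the two numbers, and we know of no published example in which they differ.

\smallskip We answer the second question in every dimension. Our main result is that equality fails from dimension three on, and by a power of $\tau$. Recall that a \emph{zonotope} is a Minkowski sum of finitely many segments.

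\head{Theorem 1.} {\it Let $d\ge3$. There are positive constants $c_d$ and $C_d$ such that, for every sufficiently large prime $p$, some $d$-dimensional zonotope $P_p$ satisfies
$$\tau(P_p)\le C_d\,p^2\qquad\text{and}\qquad c_d\,p^3\le\tau^*(P_p)<\infty .$$
Thus $\tau^*(P_p)/\tau(P_p)\to\infty$, and $\tau^*(P_p)$ is at least a constant times $\tau(P_p)^{3/2}$. Moreover, given $r$, if $p$ is large then no $\tau(P_p)$-fold tiling $P_p+X$ has $X$ equal to a union of at most $r$ translates of one lattice.}

\bigskip The same construction gives a small explicit example. It is a rhombic dodecahedron with two segments added, and its translates are placed at the points of the diamond crystal.

\head{Theorem 2.} {\it Let $P\subset\E^3$ be the sum of the six segments joining the origin to
$$(1,1,1),\quad(1,-1,-1),\quad(-1,1,-1),\quad(-1,-1,1),\quad(4,8,0),\quad(8,12,0).$$
Then $P$ is a $36$-fold translative tile, while it is a $k$-fold lattice tile if and only if $72$ divides $k$.}

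\bigskip Dimension three is the first in which this can happen.

\head{Theorem 3.} {\it If a plane convex domain $D$ is a $k$-fold translative tile, then $k$ is a sum of multiplicities of lattice tilings by $D$. In particular $\tau(D)=\tau^*(D)$.}

\head{Corollary 4.} {\it The equality $\tau(K)=\tau^*(K)$ holds for all convex bodies $K$ in $\E^d$ if and only if $d\le2$.}

\bigskip The idea behind Theorems 1 and 2 is the following. Start with a zonotope which tiles with $\Z^d$, and add two integer segments. Each of them imposes a condition on the projection of the translation set along that segment. We meet both conditions with a progression of $p$ points in $\E^d/\Z^d$ which is not a subgroup, although both of its projections are. A subgroup needs $p^2$ points to do the same. Progressions which are not subgroups also play the central part in Haj\'os's work on cubes \cite{Ha}.

\smallskip We do not determine whether the exponent $3/2$ is the largest possible. Nor do we determine the least $k$ for which a $k$-fold translative tile in $\E^3$ can fail to be a $k$-fold lattice tile. By \cite{H1,H2,H3} and Theorem 2, it lies between $6$ and $36$.

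\sect{2. Preparation}

Two known results will be used, both only in the proof of Theorem 3. A multiset is \emph{periodic} if it is a finite union of translates of one lattice.

\head{Theorem 5 (Gravin, Robins and Shiryaev \cite{GRS}; see also the appendix of \cite{Li}).} {\it A convex body which is a multiple translative tile is a centrally symmetric polytope with centrally symmetric facets.}

\head{Theorem 6 (Liu \cite{Li}).} {\it If $D$ is a convex polygon other than a parallelogram and $D+X$ is a multiple translative tiling, then $X$ is periodic.}

\head{The spectrum of a periodic tiling}

\medskip Let $\Lambda^*$ denote the dual of a lattice $\Lambda$. For $X=\Lambda+\{x_1,\dots,x_n\}$ put
$$\widehat X(\xi)=\frac1{\det\Lambda}\sum_{j=1}^ne^{-2\pi i\,\xi\cdot x_j}\quad(\xi\in\Lambda^*),\qquad\widehat X(\xi)=0\quad(\xi\notin\Lambda^*).$$
These are the Fourier coefficients of the measure $\delta_X=\sum_{x\in X}\delta_x$, so they do not depend on the choice of $\Lambda$. Let $\spec X=\{\xi:\widehat X(\xi)\ne0\}$. The multiset $X$ is invariant under a lattice $L$ if and only if $\spec X\subset L^*$, and $\spec L=L^*$. If $K+X$ is a multiple tiling, then its multiplicity is $\widehat X(0)\vol K$.

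\smallskip Let $d\ge2$. We call a zonotope $P=\sum_{g\in E}[0,g]$ in $\E^d$ \emph{generic} if $|E|\ge d$ and any $d$ vectors of $E$ are linearly independent. The elements of $E$ are its \emph{generators}. Changing the sign of a generator only translates $P$. The volume of $P$ is the sum of $|\det B|$ over all $d$-element subsets $B$ of $E$, see \cite{Sh}.

The pairs of opposite facets of $P$ correspond to the $(d-1)$-element subsets $F$ of $E$. If $n_F$ is a unit normal to $F$, the two facets are translates of $\sum_{g\in F}[0,g]$ which differ by
$$t_F=\sum_{g\in E\setminus F}\operatorname{sign}(n_F\cdot g)\,g .$$

\head{Definition 1.} For $\xi\in\E^d$ let
$$T(\xi)=\{g\in E:\ \xi\cdot g\notin\Z\},\qquad N(\xi)=T(\xi)\cup\{g\in E:\ \xi\cdot g=0\}.$$
We call $\xi$ \emph{admissible} if $\xi\cdot t_F\in\Z$ for every $(d-1)$-element subset $F$ of $N(\xi)$.

\medskip For a nonzero integer $j$ we have $T(j\xi)\subset T(\xi)$ and $N(j\xi)\subset N(\xi)$. So integer multiples of admissible vectors are admissible. Also, $\xi$ is admissible whenever $T(\xi)=\emptyset$. The next lemma is the usual Fourier criterion (compare \cite{Ko,GKRS,LL}) in the form that we need.

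\head{Lemma 7.} {\it Let $P$ be a generic zonotope and let $X$ be nonempty and periodic. Then $P+X$ is a multiple tiling if and only if every vector of $\spec X$ is admissible.}

\pf Let $\sigma_F^+$ and $\sigma_F^-$ be the surface measures of the facets with outer normals $n_F$ and $-n_F$. The distributional gradient of $\sum_{x\in X}1_{P+x}$ is
$$\sum_Fn_F\,(\sigma_F^--\sigma_F^+)*\delta_X .$$
Different terms are carried by families of hyperplanes with different normals, so they are mutually singular. Hence $P+X$ is a multiple tiling if and only if each periodic measure $(\sigma_F^--\sigma_F^+)*\delta_X$ vanishes. Up to a positive constant, its Fourier coefficient at $\xi$ has modulus
$$|\widehat X(\xi)|\;\bigl|1-e^{-2\pi i\,\xi\cdot t_F}\bigr|\;\prod_{g\in F}\left|\frac{\sin\pi\,\xi\cdot g}{\pi\,\xi\cdot g}\right| .$$
The product over $F$ is nonzero exactly when $F\subset N(\xi)$. $\blacksquare$

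\bigskip The admissible vectors can be described quite precisely. For $d=2$ the following argument uses the relation between edges and translation vectors that appears in \cite{Ya} and \cite{Li}. A congruence between real numbers will be modulo $1$ unless stated otherwise.

\head{Lemma 8.} {\it An admissible vector $\xi$ is of one of the following two types.

\smallskip\noindent{\bf (A)} $T(\xi)=\emptyset$, or $|N(\xi)|\le d-1$.

\smallskip\noindent{\bf (B)} $N(\xi)=T(\xi)$, the number $|T(\xi)|-(d+1)$ is even and nonnegative, and there is a $\gamma\not\equiv0$ such that $\xi\cdot g\equiv\pm\gamma$ for all $g\in T(\xi)$.

\smallskip\noindent If $d=2$ and the generators lie in an open half-plane, then in case {\bf (B)} the values $\xi\cdot g$, $g\in T(\xi)$, taken in angular order, alternate between $\gamma$ and $-\gamma$.}

\pf Suppose that $\xi$ is not of type (A). Choose $h\in T(\xi)$ and a set $G\subset N(\xi)\setminus\{h\}$ with $d-2$ elements, and project along the span of $G$ onto a plane. The $r=|N(\xi)|-d+2\ge2$ vectors of $N(\xi)\setminus G$ have nonzero, pairwise nonparallel images. Change their signs so that the images lie in an open half-plane, and list them as $g_1,\dots,g_r$ in angular order. Put $\theta_j=\xi\cdot g_j$.

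The generators outside $N(\xi)$ have integer products with $\xi$. So admissibility for $F=G\cup\{g_i\}$ says that
$$\sum_{j<i}\theta_j\equiv\sum_{j>i}\theta_j\qquad(1\le i\le r).$$
Subtracting consecutive congruences gives $\theta_{i+1}\equiv-\theta_i$. Therefore every $\theta_j$ is congruent to $\pm\,\xi\cdot h\not\equiv0$. The congruence for $i=1$ now shows that $r$ is odd, so $r\ge3$. Finally, $G$ can be chosen to avoid any given element of $N(\xi)$, and (B) follows. $\blacksquare$

\head{Lemma 9.} {\it Let $L$ be a lattice such that every vector of $L^*$ is admissible of type {\bf (A)}. Then $\det B/\det L$ is an integer for every $d$-element subset $B$ of $E$.}

\pf For each nonzero $\xi\in L^*$, some $g\in B$ has $\xi\cdot g\in\Z\setminus\{0\}$. Thus the Fourier transform of the indicator function of the parallelotope $\sum_{g\in B}[0,g]$ vanishes on $L^*\setminus\{0\}$. This parallelotope therefore forms a multiple tiling with $L$, of multiplicity $|\det B|/\det L$. $\blacksquare$

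\sect{3. Proof of Theorem 1}

Let $d\ge3$, let $u_1,\dots,u_d$ be the standard basis, and let $u_0=0$. Given a prime $p$ and vectors $a,b,c\in\Z^d$, define
\begin{equation}\label{data}
z=\frac{a+pb}{p^2},\qquad s_i=u_i-z\quad(0\le i\le d),\qquad e_1=a,\qquad e_2=a+pc .
\end{equation}
Let $S=\{s_0,\dots,s_d\}$, and let $P$ be the zonotope with generators $S\cup\{e_1,e_2\}$. We assume three conditions.

\smallskip\noindent{\bf (i)} $z$ is an interior point of the simplex with vertices $u_0,\dots,u_d$.

\noindent{\bf (ii)} Any $d$ of the $d+3$ generators are linearly independent.

\noindent{\bf (iii)} $a,b,c$ are linearly independent modulo $p$.

\smallskip Let $z_0,\dots,z_d>0$ be the barycentric coordinates of $z$. Then $\sum z_is_i=0$ and $|\det(S\setminus\{s_i\})|=z_i$. In particular $s_i$ and $s_j$ lie on opposite sides of the hyperplane spanned by $F=S\setminus\{s_i,s_j\}$, so that
\begin{equation}\label{facet}
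t_F=\pm(s_i-s_j)\pm e_1\pm e_2\in\Z^d .
\end{equation}

\head{Lemma 10.} {\it Let $X=\Z^d+\{0,z,2z,\dots,(p-1)z\}$. Then $P+X$ is a tiling of multiplicity $p\vol P$.}

\pf Let $\xi\in\spec X\subset\Z^d$. If $\xi\cdot z\in\Z$, then $T(\xi)=\emptyset$ and $\xi$ is admissible. Suppose that $\xi\cdot z\notin\Z$, so that $T(\xi)=S$.

By (\ref{data}), $pz-e_j/p\in\Z^d$ for both $j=1$ and $j=2$. If $\xi\cdot e_j=0$, then $e^{-2\pi i\,\xi\cdot z}$ is a primitive $p$-th root of unity, and $\widehat X(\xi)=0$. This is not the case, so $N(\xi)=S$, and $\xi$ is admissible by (\ref{facet}). Lemma 7 now applies, with $\widehat X(0)=p$. $\blacksquare$

\head{Lemma 11.} {\it Let $M$ be a sublattice of finite index in $\Z^d$ whose vectors are all admissible. Then $p^2$ divides $[\Z^d:M]$.}

\pf If $\xi\in M$ and $\xi\cdot e_j=0$, then $\xi\cdot z\in\Z$. For otherwise $T(\xi)=S$ and $e_j\in N(\xi)$, which contradicts Lemma 8. By (\ref{data}), $\xi\cdot z$ equals $\xi\cdot b/p$ when $\xi\cdot e_1=0$, and equals $\xi\cdot(b-c)/p$ when $\xi\cdot e_2=0$. Hence, for $\xi\in M$,
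\begin{equation}\label{two}
\xi\cdot e_1=0\ \Longrightarrow\ p\mid\xi\cdot b,\qquad\qquad\xi\cdot e_2=0\ \Longrightarrow\ p\mid\xi\cdot(b-c).
\end{equation}

Suppose that $p^2$ does not divide the index. The $p$-part of $\Z^d/M$ then has order at most $p$. So there are a vector $w\in\F_p^d$, possibly zero, and an integer $q$ prime to $p$, such that $q\xi\in M$ for every $\xi\in\Z^d$ orthogonal to $w$ modulo $p$.

Modulo $p$, both $e_1$ and $e_2$ equal $a$, which is nonzero. The integer vectors orthogonal to $e_j$ form a direct summand of $\Z^d$ of rank $d-1$, so they reduce onto the hyperplane $a^\perp$ of $\F_p^d$. Thus any $\eta\in\F_p^d$ orthogonal to $a$ and $w$ has one integer lift orthogonal to $e_1$ and another orthogonal to $e_2$. Applying (\ref{two}) to $q$ times these lifts, we see that $\eta$ is orthogonal to $b$ and $b-c$. Therefore $b$ and $c$ lie in the span of $a$ and $w$ modulo $p$, contrary to (iii). $\blacksquare$

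\bigskip We now take
$$a=(5,5^2,\dots,5^d),\qquad b=(1,1,\dots,1),\qquad c=(2,2^2,\dots,2^d),$$
and write $P_p$ for the resulting zonotope. All minors of the matrix with rows $a,b,c$ are generalized Vandermonde determinants, and are nonzero. So any $d$ of the vectors $u_1,\dots,u_d,a,b,c$ are independent. As $p\to\infty$,
$$s_i\to u_i\quad(1\le i\le d),\qquad -ps_0\to b,\qquad e_2/p\to c .$$
It follows that (i), (ii) and (iii) hold for all large $p$. From now on $p$ is such a prime, and $p>d+2$. Since $e_2$ is the only unbounded generator, the volume formula gives positive constants $c'$ and $C_d$, independent of $p$, with
\begin{equation}\label{volume}
c'p\le\vol P_p\le C_d\,p .
\end{equation}
Put $Q=(5^{d+1})!$.

\head{Lemma 12.} {\it If $\xi$ is admissible for $P_p$, then $Q\xi$ is of type {\bf (A)} or belongs to $\Z^d$.}

\pf If $\xi$ is of type (A), then so is $Q\xi$. Otherwise $\xi\cdot s_i\equiv\varepsilon_i\gamma$ and $\xi\cdot e_1\equiv\varepsilon\gamma$ with $\varepsilon_i,\varepsilon\in\{0,1,-1\}$. If the $\varepsilon_i$ are all equal, then every $\xi\cdot u_i=\xi\cdot(s_i-s_0)$ is an integer, so $\xi\in\Z^d$.

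Suppose that they are not all equal. From $e_1=\sum_{i=1}^d5^i(s_i-s_0)$ we get
$$\Bigl(\sum_{i=1}^d5^i(\varepsilon_i-\varepsilon_0)-\varepsilon\Bigr)\gamma\equiv0 .$$
Since $|\varepsilon_i-\varepsilon_0|\le2$, the sum is a nonzero multiple of $5$. So the coefficient of $\gamma$ is a nonzero integer, and its absolute value is less than $5^{d+1}$. Hence $Q\gamma\equiv0$ and $T(Q\xi)=\emptyset$. $\blacksquare$

\head{Lemma 13.} {\it If $P_p+L$ is a multiple lattice tiling, then $1/\det L\ge p^2/Q^d$.}

\pf Let $M=QL^*$, which is the dual of $L/Q$. We must show that $\det M\ge p^2$. By Lemmas 7 and 12, every vector of $M$ is admissible, and is of type (A) or belongs to $\Z^d$.

\medskip\noindent{\bf Case 1.} Every vector of $M$ is of type (A).

\smallskip By Lemma 9, applied to the subsets of $S$, each number $z_i\det M$ is an integer. Hence so is their sum $\det M$. The fraction $z_1=(5+p)/p^2$ is in lowest terms, so $p^2$ divides $\det M$.

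\medskip\noindent{\bf Case 2.} Some $\xi\in M$ is not of type (A).

\smallskip Then $\xi\in\Z^d$ and $\xi\cdot z\notin\Z$, so $\xi\cdot z$ has order $p$ or $p^2$ modulo $1$. Suppose that there is an $\eta\in M\setminus\Z^d$. The $p$ vectors $\eta+j\xi$, $0\le j<p$, lie in $M\setminus\Z^d$, so they are all of type (A). In particular each of them has an integer product with some $s_i$. But
$$(\eta+j\xi)\cdot s_i\equiv\eta\cdot s_i-j\,\xi\cdot z ,$$
and for each $i$ this is an integer for at most one of these $j$. Thus $p\le d+1$, a contradiction. So $M\subset\Z^d$, and Lemma 11 gives $\det M\ge p^2$. $\blacksquare$

\bigskip By Lemma 10 and (\ref{volume}), $\tau(P_p)\le C_dp^2$. By Lemma 13 and (\ref{volume}), $\tau^*(P_p)\ge c'Q^{-d}p^3$. All the generators lie in $p^{-2}\Z^d$, so this lattice gives a multiple tiling by Lemma 7, and $\tau^*(P_p)<\infty$.

For the last assertion, let $P_p+X$ be a $k$-fold tiling with $X=\Lambda+\{x_1,\dots,x_n\}$ and $n\le r$. Let $\xi\in\Lambda^*$. Up to the factor $\det\Lambda$, the numbers $\widehat X(\xi),\widehat X(2\xi),\dots,\widehat X(n\xi)$ are the first $n$ power sums of $n$ nonzero complex numbers. By Newton's identities they do not all vanish. Hence $r!\,\xi$ is admissible for every $\xi\in\Lambda^*$, and $P_p+\Lambda/r!$ is a lattice tiling of multiplicity at most $(r!)^dk$. Therefore $k\ge\tau^*(P_p)/(r!)^d$, which exceeds $\tau(P_p)$ when $p$ is large. This completes the proof of Theorem 1. $\blacksquare$

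\head{Remark.} The higher-dimensional cases cannot be obtained by taking cylinders over the three-dimensional example. In the setting of Lemma 10, translate $P\times[0,1]$ by the lattice generated by $\Z^d\times\{0\}$ and $(z,1/p)$. Almost every horizontal section is a translate of $P+X$, so this is a lattice tiling of multiplicity $p\vol P$. For instance, a cylinder over the polytope of Theorem 2 is a $36$-fold lattice tile, although its base is not.

\sect{4. Proof of Theorem 2}

Denote the six generators, in the given order, by $s_0,s_1,s_2,s_3,e_1,e_2$, and let $S=\{s_0,s_1,s_2,s_3\}$. Up to sign, the cross products $s_i\times s_j$ are $(0,2,\pm2)$, $(2,0,\pm2)$ and $(2,\pm2,0)$, and $e_1\times e_2=(0,0,-16)$. So the twenty determinants of three generators have the following absolute values.
$$\begin{array}{ll}
(s_i,s_j,s_l):\ \ 4,4,4,4;&\qquad(e_1,s_i,s_j):\ \ 16,16,8,8,24,8;\\[2pt]
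(e_1,e_2,s_i):\ \ 16,16,16,16;&\qquad(e_2,s_i,s_j):\ \ 24,24,16,16,40,8.
\end{array}$$
Thus $P$ is generic and $\vol P=288$.

Let $\Lambda$ be the lattice generated by $S$. It is the body-centred cubic lattice, with $\det\Lambda=4$. Since $s_0+s_1+s_2+s_3=0$, any three elements of $S$ generate it. The vectors $e_1/2$ and $e_2/2$ are primitive vectors of $\Lambda$. Let $\Lambda_0$ be the lattice generated by the differences $s_i-s_j$. It is a face-centred cubic lattice, with $\det\Lambda_0=16$.

In the basis $s_1-s_0$, $s_2-s_0$, $s_3-s_0$ of $\Lambda_0$, the vectors $s_i,-e_1,-e_2$ are exactly those of (\ref{data}) for
$$p=2,\qquad a=(1,-1,3),\qquad b=(0,1,-1),\qquad c=(0,0,1),\qquad z=\bigl(\tfrac14,\tfrac14,\tfrac14\bigr).$$
Conditions (i), (ii) and (iii) hold. By Lemma 10, the diamond set $\Lambda_0+\{0,-s_0\}$ gives a tiling of multiplicity $2\cdot288/16=36$. By Lemma 7, $\Lambda$ gives a lattice tiling of multiplicity $72$, and the lattices containing $\Lambda$ give all multiples of $72$. It remains to show that no other lattice multiplicity occurs.

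\head{Lemma 14.} {\it Let $\xi$ be admissible for $P$.

\smallskip\noindent{\bf 1.} If $\xi$ is orthogonal to a generator, then $\xi\in\Lambda^*$.

\noindent{\bf 2.} If $\xi$ is of type {\bf (B)}, then $\xi\in\Lambda_0^*$ or $\gamma$ has finite odd order modulo $1$.

\noindent{\bf 3.} $\xi\in\Q^3$.}

\pf In the first case $N(\xi)\ne T(\xi)$. By Lemma 8, $\xi$ is of type (A) and $|T(\xi)|\le1$. So $\xi$ has integer products with three elements of $S$, and $\xi\in\Lambda^*$.

Let $\xi$ be of type (B). If $T(\xi)=S$, then $\xi\in\Lambda_0^*$ by the formula for $t_F$ in (\ref{facet}). Otherwise some $e_j$ is in $T(\xi)$. As $e_j\in2\Lambda$, we then have $\pm\gamma\equiv\xi\cdot e_j\equiv2l\gamma$ for some integer $l$, so $\gamma$ has odd order.

For type (B), the third assertion follows from the second. For type (A), $\xi$ has integer products with at least four generators, so it is rational. $\blacksquare$

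\bigskip Let $P+L$ be a $k$-fold lattice tiling. Put $M=L^*$ and $M_0=M\cap\Lambda^*$. By Lemmas 7 and 14, $M\subset\Q^3$, so the indices $u=[\Lambda^*:M_0]$ and $v=[M:M_0]$ are finite. We have $\det M=u/(4v)$ and $k=72u/v$. Suppose that $v$ does not divide $u$, and choose a prime $q$ with a higher exponent in $v$ than in $u$.

Let $g$ be any of the six primitive vectors $s_0,s_1,s_2,s_3,e_1/2,e_2/2$ of $\Lambda$. Then $M_0\cdot g=m\Z$ for some divisor $m$ of $u$, because $u\Lambda^*\subset M_0\subset\Lambda^*$. By part 1 of Lemma 14, the map $\xi\mapsto\xi\cdot g$ induces an isomorphism from $M/M_0$ onto $(M\cdot g)/m\Z$. Hence $M/M_0$ is cyclic and $M\cdot g=(m/v)\Z$. The image of $M\cdot g$ in $\R/\Z$ has order $v/\gcd(m,v)$, which is divisible by $q$.

Let $\xi\in M$ represent a generator of the $q$-part of $M/M_0$. We have just shown that, for all six vectors $g$, the order of $\xi\cdot g$ modulo $1$ is a power of $q$ greater than $1$.

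\medskip\noindent{\bf Case 1.} $q$ is odd.

\smallskip Then $T(\xi)$ contains all six generators, so $\xi\cdot t_F\in\Z$ for every facet. The facets with normals $(0,0,1)$, $(1,1,0)$, $(1,-1,0)$ and $(1,0,1)$ give
$$t_F=(0,0,4),\qquad(14,22,0),\qquad(-10,-22,0),\qquad(14,20,2).$$
The group generated by these vectors contains $(0,0,4)$ and $(4,0,0)$, hence $(0,44,0)$ and $(0,40,0)$, and hence $4\Z^3$. So $4\,\xi\cdot s_0\in\Z$, a contradiction.

\medskip\noindent{\bf Case 2.} $q=2$.

\smallskip Then $S\subset T(\xi)$, so $\xi$ is of type (B) and $\gamma$ has even order. By Lemma 14, $\xi\in\Lambda_0^*$. If $v'$ is the odd part of $v$, it follows that $v'M\subset\Z\xi+M_0\subset\Lambda_0^*$. By Lemma 11, the index
$$[\Lambda_0^*:v'M]=16\,v'^3\det M=4\,v'^3u/v$$
is divisible by $4$. This contradicts the choice of $q$.

\medskip Therefore $v$ divides $u$, and $72$ divides $k$. This completes the proof of Theorem 2. $\blacksquare$

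\sect{5. Proof of Theorem 3}

Let $D+X$ be a $k$-fold tiling of the plane. By Theorem 5 we may assume that $D=\sum_{i=1}^m[0,g_i]$, where $g_1,\dots,g_m$ are pairwise nonparallel, lie in an open half-plane, and are in angular order. So $D$ is a generic zonotope. If $m\le3$, then $\tau^*(D)=1$ and there is nothing to prove. Let $m\ge4$. By Theorem 6, $X$ is periodic with respect to some lattice $\Lambda$. Put
$$w_i=\sum_{j\le i}g_j-\sum_{j>i}g_j,\qquad t_i=w_i-g_i\qquad(1\le i\le m).$$
Up to sign, $t_i$ is the vector $t_F$ for $F=\{g_i\}$.

Let $\Gamma$ be the group generated by all the $g_i$. For a set $I=\{i_1<\dots<i_r\}\subset\{1,\dots,m\}$ of odd size, let $\Gamma_I$ be the subgroup generated by the $g_i$ with $i\notin I$ and the sums $g_{i_j}+g_{i_{j+1}}$ with $1\le j<r$. It contains two linearly independent vectors. Put $h_I=g_{i_1}$. Let $\varepsilon_I(i)$ be $1$ or $-1$ according as $|I\cap[1,i]|$ is odd or even. The function $\varepsilon_I$ determines $I$, and $\varepsilon_I(m)=1$. Modulo $\Gamma_I$ we have $g_{i_j}\equiv(-1)^{j-1}h_I$, and therefore
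\begin{equation}\label{signs}
w_i\equiv\varepsilon_I(i)h_I,\qquad t_i\equiv0\quad(i\in I),\qquad t_i\equiv\pm h_I\quad(i\notin I).
\end{equation}

Let $H_I$ be the group of vectors having integer products with all of $\Gamma_I$, and define $H\subset H_I$ from $\Gamma$ in the same way. A vector $\xi\in H_I$ lies in $H$ if and only if $\xi\cdot h_I\in\Z$. If it does not, then $T(\xi)=\{g_i:i\in I\}$. Consequently $H_I\cap H_J=H$ for $I\ne J$. By Lemma 8, every admissible vector lies in some $H_I$. By (\ref{signs}),
\begin{equation}\label{adm}
\xi\in H_I\text{ is admissible}\iff\xi\in H,\ \text{ or }\ \xi\cdot g_i\ne0\text{ for all }i\notin I .
\end{equation}

Let $\mathcal I$ be the family of those $I$ for which $H_I\cap\Lambda^*$ has rank two. For such $I$, the group $\Gamma_I$ is a lattice commensurable with $\Lambda$, and $H_I$ is its dual.

\head{Lemma 15.} {\it $\spec X\subset\bigcup_{I\in\mathcal I}H_I$. In particular $\mathcal I$ is nonempty.}

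\pf Let $M$ be the intersection of $\Lambda^*$ with all the $H_I$, $I\in\mathcal I$. It is a lattice. Suppose that $\xi\in\Lambda^*$ lies in none of these $H_I$. Then the same is true of every point of $\xi+M$. For $I\notin\mathcal I$, the group $H_I\cap\Lambda^*$ lies on a line. So, by Lemma 7, $\widehat X$ vanishes on $\xi+M$ outside finitely many lines, and has mean square zero there. But $\eta\mapsto\widehat X(\xi+\eta)$ is a finite linear combination of distinct characters of $M$, and its mean square is the sum of the squared moduli of the coefficients. Hence $\widehat X(\xi)=0$. The second assertion follows because $0\in\spec X$. $\blacksquare$

\bigskip The splitting in the next lemma is modelled on the familiar treatment of vanishing sums of roots of unity whose order has two prime factors, see \cite{LaLe}.

\head{Lemma 16.} {\it $X$ is the union, with multiplicities added, of multisets $X_I$, $I\in\mathcal I$, such that $X_I$ is invariant under $\Gamma_I$ and $D+X_I$ is a multiple tiling whenever $X_I$ is nonempty.}

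\pf If $\mathcal I$ has one member, this follows from Lemma 15. Otherwise $H$ is the intersection of two commensurable lattices, so $H$ and $\Gamma$ are dual lattices. The groups $A_I=H_I/H$, $I\in\mathcal I$, are finite subgroups of the character group $\E^2/H$ of $\Gamma$, and any two of them intersect trivially.

We claim that a prime $p$ divides the orders of at most two of them. Suppose that it divides the orders of $A_{I_1},A_{I_2},A_{I_3}$. Since the $p$-torsion of $\E^2/H$ is $\F_p^2$, there are $\xi_j\in H_{I_j}$, of order $p$ modulo $H$, with $\xi_1+\xi_2+\xi_3\in H$. Each $\gamma_j=\xi_j\cdot h_{I_j}$ has order $p$ modulo $1$. Taking products with $w_i$ and using (\ref{signs}), we get
$$\varepsilon_{I_1}(i)\gamma_1+\varepsilon_{I_2}(i)\gamma_2+\varepsilon_{I_3}(i)\gamma_3\equiv0\qquad(1\le i\le m).$$
For $i=m$ this reads $\gamma_1+\gamma_2+\gamma_3\equiv0$, which is impossible if $p=2$. For some other $i$ the three signs are not all equal. Comparing the two congruences gives $2\gamma_j\equiv0$ for some $j$, which is impossible if $p$ is odd. The claim follows.

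Considering each prime separately, we conclude that the sum of the $A_I$ is direct. By duality, with $\Gamma'=\bigcap_{I\in\mathcal I}\Gamma_I$,
\begin{equation}\label{product}
\Gamma/\Gamma'\cong\prod_{I\in\mathcal I}\Gamma/\Gamma_I .
\end{equation}
By Lemma 15, $X$ is invariant under $\Gamma'$. Let $\pi_I$ denote averaging over translations by $\Gamma_I/\Gamma'$. It keeps the Fourier coefficients in $H_I$ and removes the others, so $\prod_{I\in\mathcal I}(1-\pi_I)\,\delta_X=0$. Expanding the product, we see that the multiplicity function $\mu$ of $X$ is a sum of real functions $f_I$, with $f_I$ invariant under $\Gamma_I$.

Fix a coset of $\Gamma$. By (\ref{product}), the $f_I$ are functions of independent variables on it. Hence, on this coset,
$$\mu=\min\mu+\sum_{I\in\mathcal I}(f_I-\min f_I),$$
and each $f_I-\min f_I$ is a nonnegative integer-valued function, since its values are differences of values of $\mu$. Add the constant $\min\mu$ to one of these functions. Doing this on each of the finitely many cosets that meet $X$, we obtain the multisets $X_I$.

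Finally, let $\xi\in\spec X_I\subset H_I$. If $\xi\notin H$, then $\xi$ lies in no other $H_J$, so $\widehat X(\xi)=\widehat{X_I}(\xi)\ne0$ and $\xi$ is admissible. The vectors of $H$ are admissible too. Lemma 7 completes the proof. $\blacksquare$

\head{Lemma 17.} {\it Let $I\in\mathcal I$, let $Y=\Gamma_I+\{y_1,\dots,y_n\}$, and suppose that $D+Y$ is a multiple tiling. Then $D+L$ is a multiple tiling for some lattice $L\supset\Gamma_I$ such that $[L:\Gamma_I]$ divides $n$.}

\pf Define $\varphi:H_I\to\R/\Z$ by $\varphi(\xi)=\xi\cdot h_I$. For $i\notin I$ we have $g_i\in\Gamma_I$. Let $\xi_i$ be a primitive vector of $H_I$ orthogonal to $g_i$. By (\ref{adm}) and Lemma 7, $\widehat Y(l\xi_i)=0$ for every integer $l$ with $l\varphi(\xi_i)\ne0$. This means that the multiset $\{\xi_i\cdot y_1,\dots,\xi_i\cdot y_n\}$ in $\R/\Z$ is invariant under translation by $\varphi(\xi_i)$. So $\varphi(\xi_i)$ has a finite order $n_i$ which divides $n$.

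For each prime $p$, let $p^\alpha$ be the highest power of $p$ dividing $n$. We construct a homomorphism $\psi_p:H_I\to p^{-\alpha}\Z/\Z$ such that the order of $\psi_p(\xi_i)$ is divisible by the $p$-part of $n_i$ for every $i\notin I$. If $p$ divides no $n_i$, take $\psi_p=0$. Otherwise there are two cases.

\medskip\noindent{\bf Case 1.} The vectors $\xi_i$ with $p\mid n_i$ are all proportional modulo $pH_I$.

\smallskip Choose $\psi_p$ to send one of them to an element of order $p^\alpha$. It then does the same to all of them.

\medskip\noindent{\bf Case 2.} Two of them, $\xi_i$ and $\xi_j$, are independent modulo $pH_I$.

\smallskip They generate a sublattice of index prime to $p$. So $\varphi(H_I)$ is finite, and its $p$-part is generated by the $p$-parts of $\varphi(\xi_i)$ and $\varphi(\xi_j)$, which lie in $p^{-\alpha}\Z/\Z$. Let $\psi_p$ be the $p$-part of $\varphi$.

\medskip Let $M$ be the kernel of $\sum_p\psi_p$. Its index in $H_I$ divides $n$. If $\xi\in M$ is orthogonal to $g_i$ for some $i\notin I$, then $\xi=l\xi_i$ with $n_i\mid l$, and so $\xi\in H$. By (\ref{adm}), every vector of $M$ is admissible. By Lemma 7 we may take $L=M^*$. $\blacksquare$

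\bigskip By Lemma 16, $k$ is the sum of the multiplicities of the tilings $D+X_I$. By Lemma 17, each of these is an integer multiple of the multiplicity of a lattice tiling by $D$. This completes the proof of Theorem 3. $\blacksquare$

\medskip Since the case $d=1$ is trivial, Corollary 4 follows from Theorems 1 and 3.

\begin{thebibliography}{99}
\bibitem{Bo} U. Bolle, On multiple tiles in $E^2$, \emph{Intuitive Geometry}, Colloq. Math. Soc. J. Bolyai 63, North-Holland, Amsterdam, 1994.
\bibitem{Fu} P. Furtw\"angler, \"Uber Gitter konstanter Dichte, \emph{Monatsh. Math. Phys.} 43 (1936), 281--288.
\bibitem{GKRS} N. Gravin, M. N. Kolountzakis, S. Robins and D. Shiryaev, Structure results for multiple tilings in 3D, \emph{Discrete Comput. Geom.} 50 (2013), 1033--1050.
\bibitem{GRS} N. Gravin, S. Robins and D. Shiryaev, Translational tilings by a polytope, with multiplicity, \emph{Combinatorica} 32 (2012), 629--649.
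\bibitem{Ha} G. Haj\'os, \"Uber einfache und mehrfache Bedeckung des $n$-dimensionalen Raumes mit einem W\"urfelgitter, \emph{Math. Z.} 47 (1941), 427--467.
\bibitem{H1} M. Han, Q. Yang, K. Sriamorn and C. Zong, Twofold translative tiles in three-dimensional space, arXiv:2106.15388.
\bibitem{H2} M. Han, K. Sriamorn, Q. Yang and C. Zong, The three and fourfold translative tiles in three-dimensional space, arXiv:2109.07116.
\bibitem{H3} M. Han, K. Sriamorn, Q. Yang and C. Zong, Characterization of the three-dimensional fivefold translative tiles, arXiv:2307.07824.
\bibitem{Ko} M. N. Kolountzakis, On the structure of multiple translational tilings by polygonal regions, \emph{Discrete Comput. Geom.} 23 (2000), 537--553.
\bibitem{LaLe} T. Y. Lam and K. H. Leung, On vanishing sums of roots of unity, \emph{J. Algebra} 224 (2000), 91--109.
\bibitem{LL} N. Lev and B. Liu, Multi-tiling and equidecomposability of polytopes by lattice translates, \emph{Bull. London Math. Soc.} 51 (2019), 1079--1098.
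\bibitem{Li} B. Liu, Periodic structure of translational multi-tilings in the plane, \emph{Amer. J. Math.} 143 (2021); arXiv:1809.03440.
\bibitem{Mc} P. McMullen, Convex bodies which tile space by translation, \emph{Mathematika} 27 (1980), 113--121.
\bibitem{Ro} R. M. Robinson, Multiple tilings of $n$-dimensional space by unit cubes, \emph{Math. Z.} 166 (1979).
\bibitem{Sh} G. C. Shephard, Combinatorial properties of associated zonotopes, \emph{Canad. J. Math.} 26 (1974), 302--321.
\bibitem{Ve} B. A. Venkov, On a class of Euclidean polytopes, \emph{Vestnik Leningrad Univ. Ser. Mat. Fiz. Him.} 9 (1954), 11--31.
\bibitem{Ya} Q. Yang, On multiple translative tiling in the plane, arXiv:1809.04272.
\bibitem{YZ1} Q. Yang and C. Zong, Multiple translative tilings in Euclidean spaces, arXiv:1711.02514.
\bibitem{YZ2} Q. Yang and C. Zong, Characterization of the two-dimensional five-fold translative tiles, arXiv:1712.09732.
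\end{thebibliography}

\end{document}
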